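\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ss}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\USC}{\mathrm{USC}}
\newcommand{\LSC}{\mathrm{LSC}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1:} {\em #2}\par\nopagebreak}

\title[Short proofs for the principal eigenvalue of $k$-Hessians]{The principal eigenvalue of $k$-Hessian operators: short proofs by perturbation and reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
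\keywords{minimum principle, principal eigenvalue, $k$-Hessian operators, admissible viscosity solutions, Perron's method, reflection}
\subjclass[2020]{35J60, 35J70, 35D40, 35B50, 35P30}

\begin{document}

\begin{abstract}
Birindelli and Payne proved that, on a bounded strictly $(k-1)$-convex domain of $\R^N$, admissible viscosity supersolutions of the $k$-Hessian eigenvalue equation obey a minimum principle below the generalized principal eigenvalue. For $k>N/2$ they also constructed a principal eigenfunction by maximum principle methods. We give short proofs of both results. The first is obtained by adding one explicit function to a subsolution, and it needs no convexity of the boundary. The second is obtained by comparing a Perron envelope with its mirror image plus a quadratic polynomial, and it works for every $k$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

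\section{Introduction}

Let $\Ss(N)$ be the space of symmetric $N\times N$ matrices, $N\ge2$, and let $S_k(X)$ be the $k$th elementary symmetric function of the eigenvalues of $X\in\Ss(N)$. The operators $S_k(D^2u)$, $1\le k\le N$, run from the Laplacian to the Monge--Amp\`ere operator. They are degenerate elliptic when the Hessian is confined to the cone
\[
\Sigma_k:=\overline{\{X\in\Ss(N):\ S_1(X)>0,\dots,S_k(X)>0\}},
\]
and viscosity solutions will be understood with this admissibility constraint.

On a bounded $C^2$ domain $\Omega$, Birindelli and Payne \cite{BP} define a generalized principal eigenvalue $\lambda_1^-$ in the manner of Berestycki, Nirenberg and Varadhan \cite{BNV}. It is the supremum of the numbers $\lambda$ for which
\begin{equation}\label{EV}
S_k(D^2u)+\lambda u|u|^{k-1}=0\quad\text{in }\Omega
\end{equation}
has a negative subsolution. Assuming that $\Omega$ is strictly $(k-1)$-convex, they prove two main results. First, if $\lambda<\lambda_1^-$, then a supersolution of \eqref{EV} which is nonnegative on $\partial\Omega$ is nonnegative in $\Omega$ \cite[Theorem 5.3]{BP}. Second, if $k>N/2$ and $\lambda\nearrow\lambda_1^-$, then the solutions of
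\begin{equation}\label{AP}
S_k(D^2v)=1-\lambda v|v|^{k-1}\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega,
\end{equation}
once normalized, converge along a subsequence to a negative eigenfunction \cite[Theorem 6.6]{BP}. Our aim is to prove both more simply. The first becomes Theorem \ref{thm:MP}, with no convexity assumption, and the second becomes Theorem \ref{thm:EF}, with no restriction on $k$.

On smooth domains the eigenfunction itself has long been known, by the work of Lions \cite{Li} for $k=N$ and of Wang \cite{Wa94} for general $k$. The idea of normalizing solutions of a problem like \eqref{AP} goes back to them. Their approach, and its recent extension by Zhang \cite{Zh} to other concave operators, rests on a priori estimates up to second order; Le \cite{Le22} builds further characterizations of the eigenvalue on that theory. The proof in \cite{BP} avoids such estimates. It uses a Hopf lemma and two more boundary estimates, the existence theory for the Dirichlet problem from \cite{CP}, a monotone iteration, and a H\"older estimate based on the function $|x|^{2-N/k}$, which is the source of the condition $k>N/2$. We replace these ingredients by two observations.

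The first is that a negative subsolution $\psi$ can be pushed away from zero. If $q$ is the explicit function of Lemma \ref{lem:q} and $T$ is large, then $T\psi+q$ is a strict subsolution, for a slightly smaller $\lambda$, and has negative supremum. A supersolution can touch a multiple of it only in the interior, so no boundary rates have to be compared. The strategy of passing to a subsolution bounded away from zero comes from the linear theory of \cite{BNV}, where it is carried out with the Alexandrov--Bakelman--Pucci estimate. The touching argument that follows is standard; see \cite{BD} and \cite[Proposition 3.1]{BCPR}.

The second is that the largest bounded subsolution $v$ of \eqref{AP} is H\"older continuous by its very maximality. On one side of a hyperplane, the mirror image of $v$ plus a suitable quadratic polynomial is a competitor, and so it lies below $v$. This gives at once the continuity needed in Perron's method and the compactness needed as $\lambda\nearrow\lambda_1^-$. Applying Perron's method directly to an equation like \eqref{AP} is done in \cite[Proposition 3.2]{BCPR}. Proving the continuity of an envelope by comparison with a displaced copy is the idea of Walsh \cite{Wal}, who uses translations. Reflections are used for gradient bounds in linear equations by Brandt \cite{Br} (see also \cite[Section 3.4]{GT}), and inversions are used for conformally invariant degenerate equations in \cite{LNW}. H\"older estimates for $k$-Hessian equations are also available by integral methods \cite{Tr}. We do not know of an earlier use of the reflection argument in the form given here.

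No result of \cite{BP} is used. The classical facts on which we rely are listed in Section \ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $1\le k\le N$, the set $\Omega\subset\R^N$ is a bounded domain of class $C^2$, and $R$ is such that $\Ob\subset B_R(0)$. Upper and lower semicontinuous functions may take the values $-\infty$ and $+\infty$ respectively; they are tested only at points where they are finite.

\subsection{Admissible solutions}

We use the definition of \cite{BP}.

\begin{defn}
A function $u\in\USC(\Omega)$ is an {\em admissible subsolution} of $S_k(D^2u)=f(u)$ if, whenever a $C^2$ function $\varphi$ touches $u$ from above at $x$, one has $D^2\varphi(x)\in\Sigma_k$ and $S_k(D^2\varphi(x))\ge f(u(x))$. A function $u\in\LSC(\Omega)$ is an {\em admissible supersolution} if, whenever $\varphi$ touches $u$ from below at $x$ and $D^2\varphi(x)\in\Sigma_k$, one has $S_k(D^2\varphi(x))\le f(u(x))$. An {\em admissible solution} is both. Admissible subsolutions with $f=0$ are called {\em $k$-convex}.
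\end{defn}

By G{\aa}rding's theory (see \cite{Ga,CNS,Wa09}), $\Sigma_k$ is a closed convex cone containing the nonnegative matrices. The function $S_k^{1/k}$ is concave on $\Sigma_k$, vanishes on $\partial\Sigma_k$, and is bounded by the trace (Maclaurin's inequality). Set
\[
F(X):=S_k(X)^{1/k}\ \text{ if }X\in\Sigma_k,\qquad F(X):=-\operatorname{dist}(X,\Sigma_k)\ \text{ otherwise}.
\]
Then $F$ is continuous, positively homogeneous of degree one and orthogonally invariant, and
\begin{equation}\label{super}
F(X)+F(Y)\le F(X+Y),\qquad F(X)\le\operatorname{tr}X\qquad\text{for }X,Y\in\Sigma_k.
\end{equation}
In particular $F(X)\le F(Y)$ if $X\in\Sigma_k$ and $X\le Y$. Where $f\ge0$, the admissible sub- and supersolutions of $S_k(D^2u)=f$ are exactly the ordinary viscosity sub- and supersolutions of $F(D^2u)=f^{1/k}$. Inequalities for $F(D^2u)$ are always meant in this sense. Subtracting $b$ from the test functions and using \eqref{super}, we see that
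\begin{equation}\label{add}
F(D^2w)\ge f\ge0,\quad b\in C^2,\quad D^2b\ge0\quad\Longrightarrow\quad F(D^2(w+b))\ge f+F(D^2b).
\end{equation}

We need four standard facts, in which $g$ and $g_n$ are continuous. None of them requires monotonicity in $u$.
\begin{itemize}
\item[(V1)] If a nonempty family of subsolutions of $F(D^2u)=g(u)$ is bounded above, then the upper semicontinuous envelope of its supremum is a subsolution \cite[Lemma 4.2]{CIL}.
\item[(V2)] If $g_n\to g$ locally uniformly, then a uniform limit of solutions of $F(D^2u)=g_n(u)$ solves $F(D^2u)=g(u)$ \cite[Section 6]{CIL}.
\item[(V3)] Let $\phi,-u\in\USC(\Omega)$, and let $\phi-u$ attain a finite maximum on a nonempty compact set $Z\subset\Omega$ and nowhere else. Then there are $z\in Z$, points $x_j,y_j\to z$ with $\phi(x_j)\to\phi(z)$ and $u(y_j)\to u(z)$, and jets $(p_j,X_j)\in\overline J^{2,+}\phi(x_j)$, $(p_j,Y_j)\in\overline J^{2,-}u(y_j)$ with $X_j\le Y_j$ \cite[Lemma 3.1 and Theorem 3.2]{CIL}.
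\item[(V4)] A continuous $k$-convex function is subharmonic, so it is constant if it attains its maximum inside $\Omega$ \cite[Proposition 4.9]{CC}.
\end{itemize}

\subsection{The distance function and $(k-1)$-convexity}

Let $d:=\operatorname{dist}(\cdot,\partial\Omega)$ and $\Omega_\delta:=\{x\in\Omega: d(x)<\delta\}$. For small $\delta$ one has $d\in C^2(\overline{\Omega_\delta})$. On $\partial\Omega$, the vector $Dd$ is the inner unit normal and $D^2d$ has eigenvalues $-\kappa_1,\dots,-\kappa_{N-1},0$. Here $\kappa=(\kappa_1,\dots,\kappa_{N-1})$ lists the principal curvatures, and the last eigenvalue belongs to $Dd$ \cite[Section 14.6]{GT}.

Write $\sigma_j$ for the $j$th elementary symmetric polynomial, with $\sigma_0=1$. The domain is {\em strictly $(k-1)$-convex} if $\sigma_j(\kappa)>0$ on $\partial\Omega$ for $1\le j\le k-1$.

\section{A comparison principle}

For $\lambda\ge0$ put
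\[
g_\lambda(s):=(1+\lambda|s|^k)^{1/k}.
\]
For nonpositive functions, the equation in \eqref{AP} reads $F(D^2v)=g_\lambda(v)$. We shall use the next statement with $c=0$ for the minimum principle and with $c=1$ for uniqueness in \eqref{AP}.

\begin{prop}\label{prop:comp}
Let $\lambda,c\ge0$. Let $\phi\in\USC(\Omega)$ satisfy $\sup_\Omega\phi<0$ and $F(D^2\phi)\ge g_\lambda(\phi)$. Let $u\in\LSC(\Ob)$ satisfy $u\ge0$ on $\partial\Omega$ and
\[
F(D^2u)\le(c^k+\lambda|u|^k)^{1/k}\quad\text{at the points where }u<0.
\]
Then $u\ge c\,\phi$ wherever $\phi$ is finite.
\end{prop}

\begin{proof}
The function $\max(-u,0)/|\phi|$ is upper semicontinuous in $\Omega$, and it tends to $0$ at $\partial\Omega$ because $\sup\phi<0$. We must show that its supremum $\tau$ is at most $c$, so we may assume $\tau>0$. Then $\tau$ is attained on a nonempty compact set $Z\subset\Omega$, and $\tau\phi-u\le0$ with equality exactly on $Z$.

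Apply (V3) to $\tau\phi$ and $u$. Since $u(y_j)\to u(z)=\tau\phi(z)<0$, for large $j$ we have
\[
\tau g_\lambda(\phi(x_j))\le F(X_j)\le F(Y_j)\le(c^k+\lambda|u(y_j)|^k)^{1/k}.
\]
The middle inequality holds because the first one puts $X_j$ in $\Sigma_k$. Taking $k$th powers and letting $j\to\infty$ gives $\tau^k+\lambda|u(z)|^k\le c^k+\lambda|u(z)|^k$.
\end{proof}

\section{Two barriers}

The first barrier serves for the minimum principle. It is not required to vanish on $\partial\Omega$, which is why the curvatures play no role.

\begin{lem}\label{lem:q}
For each $\mu\ge0$ there is $q\in C^2(\Ob)$ with $q<0$ and $D^2q\ge0$ on $\Ob$, and with $F(D^2q)>1+\mu|q|$ on $\partial\Omega$.
\end{lem}

\begin{proof}
Fix a nonnegative $\rho\in C^2(\Ob)$ which equals $d$ near $\partial\Omega$, and let
\[
q:=|x|^2-R^2+t^{-3}e^{-t^2\rho},\qquad\text{so that}\qquad D^2q=2I+e^{-t^2\rho}\big(t\,D\rho\otimes D\rho-t^{-1}D^2\rho\big).
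\]
For large $t$ we have $-R^2\le q<0$ and $D^2q\ge I$ on $\Ob$. On $\partial\Omega$ we have moreover $D^2q\ge I+t\,Dd\otimes Dd$, hence $S_k(D^2q)\ge1+t$. It suffices to take $t>(1+\mu R^2)^k$ as well.
\end{proof}

The second barrier is of the familiar type introduced in \cite{CNS}. It is needed only for the eigenfunction.

\begin{lem}\label{lem:beta}
If $\Omega$ is strictly $(k-1)$-convex, there are $\delta>0$ and $\beta\in C^2(\overline{\Omega_\delta})$ with $F(D^2\beta)\ge\delta$ and $-d\le\beta\le-d/2$ on $\overline{\Omega_\delta}$.
\end{lem}

\begin{proof}
Let $\beta:=Kd^2-d$. On $\partial\Omega$ the eigenvalues of $D^2\beta$ are $\kappa_1,\dots,\kappa_{N-1},2K$. Thus, for $K$ large,
\[
S_j(D^2\beta)=\sigma_j(\kappa)+2K\sigma_{j-1}(\kappa)>0\quad\text{on }\partial\Omega,\qquad 1\le j\le k.
\]
So $F(D^2\beta)>0$ on $\partial\Omega$, and by continuity every small $\delta$ will do.
\end{proof}

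\section{The minimum principle below the principal eigenvalue}

No convexity of $\partial\Omega$ is assumed in this section.

\begin{defn}\label{def:PEV}
The number $\lambda_1^-$ is the supremum of those $\lambda\in\R$ for which \eqref{EV} has an admissible subsolution $\psi:\Omega\to(-\infty,0)$.
\end{defn}

Such a $\psi$ need not be continuous or bounded. On strictly $(k-1)$-convex domains one may also allow the value $-\infty$; see Remark \ref{rem:poles}. The function $\psi_0:=|x|^2-R^2$ satisfies
\begin{equation}\label{psi0}
S_k(D^2\psi_0)\ge2\ge1+R^{-2k}|\psi_0|^k\quad\text{in }\Omega,
\end{equation}
so that $\lambda_1^->0$.

\begin{thm}\label{thm:MP}
Let $\lambda<\lambda_1^-$, and let $u\in\LSC(\Ob)$ be an admissible supersolution of \eqref{EV}. If $u\ge0$ on $\partial\Omega$, then $u\ge0$ in $\Omega$.
\end{thm}

\begin{proof}
Put $\mu:=\max(\lambda,0)^{1/k}$. Then $F(D^2u)\le\mu|u|$ at the points where $u<0$. Since $\mu^k<\lambda_1^-$, there are $\nu>\mu$ and a negative $\psi\in\USC(\Omega)$ with $F(D^2\psi)\ge\nu|\psi|$. Take $q$ from Lemma \ref{lem:q} and, for $T>0$, let
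\[
\phi:=T\psi+q.
\]
Then $\sup_\Omega\phi\le\max_{\Ob}q<0$, and \eqref{add} gives
\[
F(D^2\phi)\ge T\nu|\psi|+F(D^2q)=\mu|\phi|+\Big[T(\nu-\mu)|\psi|+F(D^2q)-\mu|q|\Big].
\]
By Lemma \ref{lem:q} and continuity, the bracket is at least $1$ outside a compact set $E\subset\Omega$ which does not depend on $T$. On $E$ the negative upper semicontinuous function $\psi$ is bounded away from zero, so the bracket is at least $1$ there too if $T$ is large. Hence $F(D^2\phi)\ge1+\mu|\phi|\ge g_{\mu^k}(\phi)$. Proposition \ref{prop:comp} with $c=0$ gives $u\ge0$.
\end{proof}

\begin{cor}\label{cor:finite}
One has $\lambda_1^-<\infty$.
\end{cor}

\begin{proof}
After a translation, $\Omega$ contains a cube $Q=(0,r)^N$. Let $u:=-\prod_i\sin(\pi x_i/r)$ in $Q$ and $u:=0$ elsewhere, and put $\mu:=N\pi^2/r^2$. If $\varphi$ touches $u$ from below at $x$, then $\Delta\varphi(x)\le\mu|u(x)|$. Indeed, $\Delta u=\mu|u|$ in $Q$, while if $x\notin Q$ then $\varphi$ has a local maximum at $x$. By the trace bound in \eqref{super}, $u$ is an admissible supersolution of \eqref{EV} with $\lambda=\mu^k$. As $u$ violates the conclusion of Theorem \ref{thm:MP}, we get $\lambda_1^-\le\mu^k$.
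\end{proof}

\section{Construction of the principal eigenfunction}

From now on $\Omega$ is strictly $(k-1)$-convex. For $\lambda\ge0$ let
\[
\cF_\lambda:=\{w\in\USC(\Omega):\ w\text{ is bounded},\ w\le0,\ F(D^2w)\ge g_\lambda(w)\}.
\]
These families decrease as $\lambda$ increases. Their members are negative: at a zero of $w$, the test function $0$ would give $0\ge1$. We first solve \eqref{AP} whenever $\cF_\lambda$ is nonempty, and then let $\lambda$ increase as far as possible.

\begin{prop}\label{prop:perron}
Suppose $\cF_\lambda\ne\emptyset$. Then $v:=\sup\cF_\lambda$ belongs to $\cF_\lambda$. Extended by zero to $\partial\Omega$, it is the unique admissible solution of \eqref{AP} in $C(\Ob)$. Moreover, with $M:=\|v\|_\infty$ and $C=C(\Omega,k)$,
\begin{equation}\label{holder}
|v(x)-v(y)|\le C\big(M+g_\lambda(M)\big)|x-y|^{1/k}\qquad\text{for }x,y\in\Ob.
\end{equation}
\end{prop}

\begin{proof}
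By (V1), the upper semicontinuous envelope of $v$ lies in $\cF_\lambda$, so it equals $v$. Put $L:=M+g_\lambda(M)$. Steps 1--3 are three applications of the following form of the maximality of $v$.

\smallskip\noindent{\bf Claim:} {\em Let $U\subset\Omega$ be open, and let $h\in\USC(U)$ be nonpositive, with $\limsup_{U\ni\zeta\to z}h(\zeta)\le v(z)$ for all $z\in\Omega\cap\partial U$. If either $F(D^2h)\ge g_\lambda(h)$ in $U$ or $F(D^2h)\ge L$ in $U$, then $h\le v$ in $U$.}

\smallskip
To see this, let $w:=\max(h,v)$ in $U$ and $w:=v$ in $\Omega\setminus U$. This function is upper semicontinuous and $-M\le w\le0$. A test function touching $w$ from above at $z$ touches $v$ if $w(z)=v(z)$. Otherwise it touches $h$, and then $|h(z)|\le M$, so that $L\ge g_\lambda(h(z))$. Therefore $w\in\cF_\lambda$, and so $w\le v$.

\step{1}{With $\delta$ as in Lemma \ref{lem:beta} and $A:=2/\delta$, one has $v\ge-ALd$ in $\Omega$.}
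Take $U=\Omega_\delta$ and $h=AL\beta$. Then $F(D^2h)\ge L$, and $h\le-L\le v$ where $d=\delta$. The Claim gives $v\ge h\ge-ALd$ in $\Omega_\delta$. Where $d\ge\delta$ we have $v\ge-M\ge-ALd$.

\step{2}{The estimate \eqref{holder} holds.}
Let $x\ne y$ be points of $\Omega$. Choose orthonormal coordinates $z=(z',z_N)$ in which $x=(0,s)$ and $y=(0,-s)$ with $s>0$, and write $z^\sharp:=(z',-z_N)$. If $\ell$ is the diameter of $\Omega$, then $|z|\le\ell$ on $\Omega$. Set $\veps:=(s/\ell)^{1/k}\le1$ and
\[
b(z):=\veps\,(|z'|^2-\ell^2)+\veps^{1-k}z_N(z_N-\ell-2A).
\]
Then $D^2b=2\operatorname{diag}(\veps,\dots,\veps,\veps^{1-k})$, so $F(D^2b)\ge1$. Also $b(z)\le-2Az_N$ for $z\in\Omega$ with $z_N\ge0$. Take
\[
U:=\{z\in\Omega:\ z_N>0,\ z^\sharp\in\Omega\},\qquad h(z):=v(z^\sharp)+Lb(z).
\]
We have $h\le0$, and $F(D^2h)\ge L$ by orthogonal invariance and \eqref{add}. At a point $z\in\Omega\cap\partial U$ there are two possibilities.
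\begin{itemize}
\item If $z_N=0$, then $z^\sharp=z$, and $\limsup h\le v(z)+Lb(z)\le v(z)$.
\item If $z^\sharp\notin\Omega$, then $d(z)\le|z-z^\sharp|=2z_N$. Using $v\le0$ and Step 1, we get $\limsup h\le Lb(z)\le-ALd(z)\le v(z)$.
\end{itemize}
The Claim gives $h\le v$ in $U$. At the point $x\in U$, since $s=\ell\veps^k$, this reads
\[
v(y)-v(x)\le L|b(x)|\le2\ell(\ell+A)L\,\veps\le CL|x-y|^{1/k}.
\]
Exchanging $x$ and $y$ proves \eqref{holder} in $\Omega$. By Step 1 it extends to $\Ob$, with $v=0$ on $\partial\Omega$.

\step{3}{The function $v$ is a supersolution, and hence solves \eqref{AP}.}
Suppose that $\varphi$ touches $v$ from below at $x_0$ and $F(D^2\varphi(x_0))>g_\lambda(v(x_0))$. For small $\eta,r>0$, the function $h:=\varphi+\eta(r^2-|x-x_0|^2)$ is negative and satisfies $F(D^2h)>g_\lambda(h)$ in $U=B_r(x_0)$, while $h=\varphi\le v$ on $\partial U$. The Claim gives $h(x_0)\le v(x_0)$, which is false.

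\step{4}{The solution is unique.}
Let $u\in C(\Ob)$ be an admissible solution of \eqref{AP}. By (V4), $u\le0$, so $u\in\cF_\lambda$ and $u\le v$. Fix $\theta>1$. For small $\eta>0$, the function $\phi:=\theta(v-\eta)$ satisfies $F(D^2\phi)\ge\theta g_\lambda(v)\ge g_\lambda(\phi)$, because $v$ is bounded. Proposition \ref{prop:comp} with $c=1$ gives $u\ge\theta(v-\eta)$. Letting $\eta\to0$ and then $\theta\to1$ gives $u\ge v$.
\end{proof}

\begin{thm}\label{thm:EF}
Let $1\le k\le N$, and let $\Omega$ be a bounded, strictly $(k-1)$-convex domain of class $C^2$. For each $\lambda\in[0,\lambda_1^-)$, problem \eqref{AP} has a unique admissible solution $v_\lambda\in C(\Ob)$. If $\lambda_n\nearrow\lambda_1^-$, then a subsequence of $v_{\lambda_n}/\|v_{\lambda_n}\|_\infty$ converges uniformly on $\Ob$ to a function $\psi_1\in C^{0,1/k}(\Ob)$. This function is negative in $\Omega$ and is an admissible solution of
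\[
S_k(D^2\psi_1)+\lambda_1^-\psi_1|\psi_1|^{k-1}=0\ \text{ in }\Omega,\qquad\psi_1=0\ \text{ on }\partial\Omega.
\]
\end{thm}

\begin{proof}
Let $\lambda^*:=\sup\{\lambda\ge0:\cF_\lambda\ne\emptyset\}$. By \eqref{psi0}, $\lambda^*>0$. Members of $\cF_\lambda$ are negative subsolutions of \eqref{EV}, so $\lambda^*\le\lambda_1^-$, which is finite by Corollary \ref{cor:finite}. We prove the statement with $\lambda^*$ in place of $\lambda_1^-$, and then show that the two numbers agree.

For $0\le\lambda<\lambda^*$, Proposition \ref{prop:perron} provides the unique solution $v_\lambda$. With $M_\lambda:=\|v_\lambda\|_\infty$, we have
\[
S_k(D^2(2v_\lambda))=2^k+\lambda|2v_\lambda|^k\ge1+\big(\lambda+(2M_\lambda)^{-k}\big)|2v_\lambda|^k.
\]
Hence $\lambda+(2M_\lambda)^{-k}\le\lambda^*$, and so $M_\lambda\to\infty$ as $\lambda\nearrow\lambda^*$.

Let $\lambda_n\nearrow\lambda^*$. The functions $w_n:=v_{\lambda_n}/M_{\lambda_n}$ solve
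\[
F(D^2w_n)=\big(M_{\lambda_n}^{-k}+\lambda_n|w_n|^k\big)^{1/k},
\]
and they are bounded in $C^{0,1/k}(\Ob)$ by \eqref{holder}. A subsequence converges uniformly to some $\psi_1\in C^{0,1/k}(\Ob)$, with $\psi_1\le0$, $\min\psi_1=-1$ and $\psi_1=0$ on $\partial\Omega$. By (V2), $\psi_1$ solves \eqref{EV} with $\lambda=\lambda^*$, and by (V4) it is negative in $\Omega$. It therefore violates the conclusion of Theorem \ref{thm:MP}, which forces $\lambda^*\ge\lambda_1^-$.
\end{proof}

\begin{cor}
The minimum principle of Theorem \ref{thm:MP} holds if and only if $\lambda<\lambda_1^-$. Moreover, $\lambda_1^-$ is the only $\lambda$ for which \eqref{EV} has an admissible solution in $C(\Ob)$ that is negative in $\Omega$ and zero on $\partial\Omega$. In particular, on smooth domains it is the eigenvalue of Lions and Wang, in the normalization \eqref{EV}.
\end{cor}

\begin{proof}
The function $\psi_1$ is a supersolution of \eqref{EV} for every $\lambda\ge\lambda_1^-$, so the minimum principle fails for those $\lambda$. If a solution as in the statement exists, then $\lambda\le\lambda_1^-$ by Definition \ref{def:PEV} and $\lambda\ge\lambda_1^-$ by Theorem \ref{thm:MP}.
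\end{proof}

We close with two remarks, which are not used above.

\begin{rem}\label{rem:poles}
Suppose that Definition \ref{def:PEV} is widened to admit subsolutions $\psi:\Omega\to[-\infty,0)$ with $\psi\not\equiv-\infty$, and call the resulting number $\hat\lambda\ge\lambda_1^-$. For $\lambda<\hat\lambda$, the proof of Theorem \ref{thm:MP} shows without change that $u\ge0$ wherever the chosen $\psi$ is finite. If $\lambda_1^-<\hat\lambda$, this would apply to $u=\psi_1$, which is negative throughout $\Omega$. Hence $\hat\lambda=\lambda_1^-$, and under the hypotheses of \cite{BP} both theorems hold with either convention.
\end{rem}

\begin{rem}
For $k>N/2$ the H\"older exponent in \cite{BP} is $2-N/k$, which is at least $1/k$. Nothing is lost, however: a less elementary choice of $b$ in Step 2 gives the exponent $1$ for every $k$. We borrow a function used by Le \cite[Lemma 3.1]{Le25} for the Monge--Amp\`ere equation. With $a:=1+1/k$, let
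\[
b(z):=z_N^a(|z'|^2+K)-z_N,\qquad a(a-1)K=4a^2\ell^2+1.
\]
For $|z|\le\ell$ and $z_N>0$, Young's inequality applied to the mixed derivatives gives $D^2b\ge\operatorname{diag}(z_N^a,\dots,z_N^a,z_N^{a-2})$, so that $F(D^2b)\ge z_N^{1-1/k}$. Put $\mu:=(\lambda_1^-)^{1/k}$, and choose $\delta'>0$ so that $-z_N\le b\le-z_N/2$ and $F(D^2b)\ge\mu|b|$ when $0<z_N\le\delta'$.

Let $B:=\max(4A,2/\delta')$ and $h(z):=v(z^\sharp)+BLb(z)$. Since $g_\lambda$ is $\mu$-Lipschitz, \eqref{add} gives $F(D^2h)\ge g_\lambda(h)$ in $U\cap\{z_N<\delta'\}$. The two boundary cases of Step 2 are unchanged, and $h\le-M\le v$ where $z_N=\delta'$. The Claim yields $v(y)-v(x)\le BLs$ if $s<\delta'$, and this is trivial if $s\ge\delta'$. Thus the functions $w_n$ are uniformly Lipschitz, and $\psi_1\in C^{0,1}(\Ob)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BCPR} H. Berestycki, I. Capuzzo Dolcetta, A. Porretta and L. Rossi, {\em Maximum Principle and generalized principal eigenvalue for degenerate elliptic operators}, J. Math. Pures Appl. {\bf 103} (2015), 1276--1293; arXiv:1310.3192.

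\bibitem{BNV} H. Berestycki, L. Nirenberg and S. R. S. Varadhan, {\em The principal eigenvalue and maximum principle for second-order elliptic operators in general domains}, Comm. Pure Appl. Math. {\bf 47} (1994), 47--92.

\bibitem{BD} I. Birindelli and F. Demengel, {\em First eigenvalue and maximum principle for fully nonlinear singular operators}, Adv. Differential Equations {\bf 11} (2006), 91--119.

\bibitem{BP} I. Birindelli and K. R. Payne, {\em Principal eigenvalues for $k$-Hessian operators by maximum principle methods}, Math. Eng. {\bf 3} (2021), no. 3, 1--37. Theorem numbers refer to arXiv:1912.09226.

\bibitem{Br} A. Brandt, {\em Interior estimates for second-order elliptic differential (or finite-difference) equations via the maximum principle}, Israel J. Math. {\bf 7} (1969), 95--121.

\bibitem{CC} L. Caffarelli and X. Cabr\'e, {\em Fully Nonlinear Elliptic Equations}, Amer. Math. Soc. Colloq. Publ. 43, 1995.

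\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, {\em The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. {\bf 155} (1985), 261--301.

\bibitem{CP} M. Cirant and K. R. Payne, {\em On viscosity solutions to the Dirichlet problem for elliptic branches of inhomogeneous fully nonlinear equations}, Publ. Mat. {\bf 61} (2017), 529--575.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, {\em User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. {\bf 27} (1992), 1--67.

\bibitem{Ga} L. G{\aa}rding, {\em An inequality for hyperbolic polynomials}, J. Math. Mech. {\bf 8} (1959), 957--965.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Le22} N. Q. Le, {\em A spectral characterization and an approximation scheme for the Hessian eigenvalue}, Rev. Mat. Iberoam. {\bf 38} (2022); arXiv:2012.07670.

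\bibitem{Le25} N. Q. Le, {\em Global Lipschitz and Sobolev estimates for the Monge--Amp\`ere eigenfunctions of general bounded convex domains}, arXiv:2501.01358.

\bibitem{LNW} Y. Y. Li, L. Nguyen and B. Wang, {\em Comparison principles and Lipschitz regularity for some nonlinear degenerate elliptic equations}, Calc. Var. Partial Differential Equations {\bf 57} (2018); arXiv:1612.09418.

\bibitem{Li} P.-L. Lions, {\em Two remarks on Monge--Amp\`ere equations}, Ann. Mat. Pura Appl. {\bf 142} (1985), 263--275.

\bibitem{Tr} N. S. Trudinger, {\em Weak solutions of Hessian equations}, Comm. Partial Differential Equations {\bf 22} (1997), 1251--1261.

\bibitem{Wal} J. B. Walsh, {\em Continuity of envelopes of plurisubharmonic functions}, J. Math. Mech. {\bf 18} (1968), 143--148.

\bibitem{Wa94} X.-J. Wang, {\em A class of fully nonlinear elliptic equations and related functionals}, Indiana Univ. Math. J. {\bf 43} (1994), 25--54.

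\bibitem{Wa09} X.-J. Wang, {\em The $k$-Hessian equation}, in Geometric Analysis and PDEs, Lecture Notes in Math. 1977, Springer, 2009, 177--252.

\bibitem{Zh} J. Zhang, {\em The Dirichlet eigenvalue problems for some concave elliptic Hessian operators}, arXiv:2510.16748.

\end{thebibliography}

\end{document}
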